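\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tn}{{\tilde{n}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[HECKE COMPATIBILITY FOR DEDEKIND SYMBOLS]
{A short proof of Hecke compatibility for weighted Dedekind symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuhara attached a weighted Dedekind symbol to each modular form on
$SL_2(\ZZ)$ and proved, by meromorphic continuation of Mellin transforms,
that this assignment commutes with Hecke operators.
We write the symbol as one absolutely convergent integral, containing a
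constant which is forced by convergence. The theorem then follows from a
change of variable, for cusp forms and non-cusp forms alike.
We also prove his formulae for Fourier coefficients of eigenforms and for
generalized tau functions without the theory of period polynomials.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sect1}

The purpose of this article is to simplify the proof of the main theorem of
Fukuhara \cite{F2}, which relates Hecke operators on modular forms to Hecke
operators on Dedekind symbols.

We begin with the definitions, which are taken from \cite{F1,F2}.
Fix an even integer $w\geq2$.

\begin{defn}\label{defn1.1}
A \emph{Dedekind symbol of weight $w$} is a function
$E:\ZZ^+\times\ZZ\to\CC$ such that
\begin{equation*}
  E(h,k+h)=E(h,k),\qquad E(rh,rk)=r^wE(h,k)\quad(r\in\ZZ^+).
\end{equation*}
Its even and odd parts are $E^\pm(h,k):=\frac12\{E(h,k)\pm E(h,-k)\}$.
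\end{defn}

We write
\begin{align*}
  \Gamma&:=SL_2(\ZZ),\\
  M_{w+2}&:=\text{the space of modular forms of weight $w+2$ on $\Gamma$},\\
  S_{w+2}&:=\text{its subspace of cusp forms},\\
  \mathcal W_w&:=\text{the space of Dedekind symbols of weight $w$},\\
  \mathcal W_w^\pm&:=\{E\in\mathcal W_w\mid E=E^\pm\},
\end{align*}
and we expand $f\in M_{w+2}$ as $f(z)=\sum_{m\geq0}a_f(m)e^{2\pi imz}$.

\begin{defn}[{\cite[(2.4)]{F2}}]\label{defn1.2}
Let $f\in M_{w+2}$, $(h,k)\in\ZZ^+\times\ZZ$ and $g=\gcd(h,k)$.
Choose $z_0$ in the upper half plane and put
\begin{equation}\label{eqn1.1}
\begin{split}
  E_f(h,k):={}&\int_{z_0}^{i\infty}\{f(z)-a_f(0)\}(hz-k)^w\,dz\\
  &+\int_{k/h}^{z_0}
    \left\{f(z)-\frac{a_f(0)g^{w+2}}{(hz-k)^{w+2}}\right\}(hz-k)^w\,dz\\
  &-a_f(0)\frac{(hz_0-k)^{w+1}}{(w+1)h}
   -\frac{a_f(0)g^{w+2}}{h(hz_0-k)}.
\end{split}
\end{equation}
Set $\hat\alpha_{w+2}(f):=E_f$ and $\hat\alpha_{w+2}^\pm(f):=E_f^\pm$.
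\end{defn}

Convergence and independence of $z_0$ will come out of Lemma \ref{lem2.1}.

\begin{defn}\label{defn1.3}
For $n\in\ZZ^+$, $f\in M_{w+2}$ and $E\in\mathcal W_w$, put
\begin{align}
  (T_nf)(z)&:=\sum_{\substack{ad=n\\ d>0}}\sum_{b=0}^{d-1}
     \frac{a^{w+1}}{d}\,f\Bigl(\frac{az+b}{d}\Bigr),\label{eqn1.2}\\
  (T_nE)(h,k)&:=\sum_{\substack{ad=n\\ d>0}}\sum_{b=0}^{d-1}
     E(dh,ak+bh).\label{eqn1.3}
\end{align}
\end{defn}

The first of these is the classical Hecke operator, which maps $M_{w+2}$
into itself \cite[Ch.~VII, \S5]{S}. Here is the main theorem.

\begin{thm}[{\cite[Theorems 1.3 and 3.3]{F2}}]\label{thm1.1}
The operator $T_n$ preserves $\mathcal W_w$ and $\mathcal W_w^\pm$.
For every $f\in M_{w+2}$ we have $E_f\in\mathcal W_w$ and
\begin{equation*}
  E_{T_nf}=T_nE_f,\qquad E_{T_nf}^\pm=T_nE_f^\pm.
\end{equation*}
Thus both squares below are commutative:
\begin{equation*}
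  \begin{CD}
  M_{w+2} @>{\hat\alpha_{w+2}}>> \mathcal W_w\\
  @VV{T_n}V @VV{T_n}V\\
  M_{w+2} @>{\hat\alpha_{w+2}}>> \mathcal W_w
  \end{CD}
  \qquad\qquad
  \begin{CD}
  M_{w+2} @>{\hat\alpha_{w+2}^\pm}>> \mathcal W_w^\pm\\
  @VV{T_n}V @VV{T_n}V\\
  M_{w+2} @>{\hat\alpha_{w+2}^\pm}>> \mathcal W_w^\pm.
  \end{CD}
\end{equation*}
\end{thm}

For a cusp form, $E_f(h,k)=\int_{k/h}^{i\infty}f(z)(hz-k)^wdz$, and the
substitution $z\mapsto(az+b)/d$ proves the theorem at once. The difficulty
is the case $a_f(0)\neq0$. There the substitution moves the base point
$z_0$, and each summand of \eqref{eqn1.3} brings its own greatest common
divisor.

Fukuhara gets around this by introducing a Mellin transform in a new
complex variable $s$. He continues it meromorphically, identifies $E_f$
with its value at $s=w+1$, makes the substitution for large $\Re(s)$, and
continues the resulting identity to $s=w+1$. This is the only earlier proof
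of the full theorem that we know; the later papers \cite{F4,L} quote the
result for cusp forms.

We keep his substitution and remove the other steps. The four terms of
\eqref{eqn1.1} combine into the ordinary integral
\begin{equation}\label{eqn1.4}
  \int_{k/h}^{i\infty}
  \left[\{f(z)-a_f(0)\}(hz-k)^w-\frac{c}{(hz-k)^2}\right]dz.
\end{equation}
No base point occurs here. The greatest common divisor occurs only in the
constant $c$, and we need not keep track of $c$, because only one value
makes the integral converge. The complete proof is in Sections \ref{sect2}
and \ref{sect3}.

The remaining two sections treat the applications given in \cite{F2}.
We call $f\in M_{w+2}$ a \emph{normalized eigenform} if $a_f(1)=1$ and
$T_nf=a_f(n)f$ for all $n\geq1$.

\begin{thm}[{\cite[Theorems 1.4 and 4.1]{F2}}]\label{thm1.2}
Let $f\in M_{w+2}$ be a normalized eigenform, and let $E$ be any of $E_f$,
$E_f^+$, $E_f^-$. Then $E$ is not identically zero and $T_nE=a_f(n)E$.
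In particular $a_f(n)=(T_nE)(h,k)/E(h,k)$ wherever $E(h,k)\neq0$.
\end{thm}

For odd $n$ with $0<n<w$ put $\tn:=w-n$, and define, as in \cite{F3,F2},
\begin{equation*}
  I_{w,n}(h,k):=
  \sum_{\substack{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
        \in\Gamma/\pm1,\ ac\neq0\\ (k/h+b/a)(k/h+d/c)<0}}
  \sgn\Bigl(\frac kh+\frac ba\Bigr)(ak+bh)^{\tn}(ck+dh)^n.
\end{equation*}
With $B_j$ the Bernoulli numbers, put
\begin{equation*}
  \rho_j:=\frac{B_{j+1}}{j+1},\qquad
  e_{w,n}:=\frac{\rho_n\rho_\tn}{\rho_{w+1}}-\rho_n-\rho_\tn.
\end{equation*}
We consider six pairs $(w,n)$:
\begin{equation*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
 (w,n)&(10,5)&(14,7)&(16,7)&(18,9)&(20,9)&(24,11)\\ \hline
 e_{w,n}&-\frac{6}{691}&\frac{30}{3617}&-\frac{150}{43867}
   &-\frac{2646}{174611}&\frac{1050}{77683}&-\frac{40950}{657931}
\end{array}
\end{equation*}
In each case $\dim S_{w+2}=1$. Let $\sum_{m\geq1}\tau_{w+2}(m)e^{2\pi imz}$
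be the generator with $\tau_{w+2}(1)=1$, and let
$\sigma_j(m):=\sum_{d\mid m}d^j$.

\begin{thm}\label{thm1.3}
For these six pairs and every $m\geq1$,
\begin{multline*}
  \tau_{w+2}(m)=\sigma_{w+1}(m)+\frac{1}{e_{w,n}}\Bigl[
  \rho_n\{\sigma_{w+1}(m)-\sigma_\tn(m)\}\\
  +\rho_\tn\{\sigma_{w+1}(m)-\sigma_n(m)\}
  +\sum_{h\mid m}\sum_{k=0}^{h-1}I_{w,n}(h,k)\Bigr].
\end{multline*}
\end{thm}

For prime $m$ this is \cite[Theorems 1.5 and 7.3]{F2}, since
$I_{w,n}(1,0)=0$. The proof there uses the reciprocity laws of \cite{F3}
and a period computation of Kohnen and Zagier \cite{KZ}. Ours consists of
a bijection and a product of two Eisenstein series. The results of
\cite{F2} which describe the image of $\hat\alpha_{w+2}^\pm$ by means of the
Eichler--Shimura isomorphism are neither used nor reproved here.

In what follows, paths of integration lie in the upper half plane and are
vertical near any endpoint which is a cusp. In particular
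$\int_{k/h}^{i\infty}$ is taken along the vertical line.

\begin{rem}\label{rem1.1}
Making a divergent Mellin integral converge by subtracting its leading
terms along the whole path is an old device. The model is the
Cauchy--Saalsch\"utz integral for the gamma function \cite[\S12.21]{WW}, and
\eqref{eqn1.4} is an instance of it. Regularization with a base point, as in
\eqref{eqn1.1}, appears in Zagier \cite{Z}. The closest recent work is that
of Murakami \cite[\S3]{Mu}. He shows that the symbol is the constant term in
the asymptotic expansion of the Eichler integral at $k/h$, and deduces
reciprocity laws. Theorem \ref{thm1.1} could also be derived from that
expansion, but \eqref{eqn1.4} spares us the work of establishing it.
\end{rem}

\section{Dedekind symbols of modular forms as convergent integrals}
\label{sect2}

In this section we justify the expression \eqref{eqn1.4}.

\begin{lem}\label{lem2.1}
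Let $f\in M_{w+2}$ and $(h,k)\in\ZZ^+\times\ZZ$. There is exactly one
$c\in\CC$ for which the integral \eqref{eqn1.4} converges absolutely, namely
$c=a_f(0)\gcd(h,k)^{w+2}$. For this $c$ the integral equals $E_f(h,k)$.
\end{lem}

\begin{proof}
The first integral in \eqref{eqn1.1} converges absolutely, because
$f(z)-a_f(0)=O(e^{-2\pi\Im z})$ as $\Im z\to\infty$. So does the second.
Indeed, write $(h,k)=(gp,gq)$ and take $\gamma\in\Gamma$ with lower row
$(p,-q)$. Then the expression in braces is
$(pz-q)^{-w-2}\{f(\gamma z)-a_f(0)\}$, and $\Im(\gamma z)=1/(p^2t)$ for
$z=k/h+it$.

With $c=a_f(0)g^{w+2}$, the last line of \eqref{eqn1.1} is
\begin{equation*}
  -\int_{k/h}^{z_0}a_f(0)(hz-k)^w\,dz
  -\int_{z_0}^{i\infty}\frac{c}{(hz-k)^2}\,dz.
\end{equation*}
Add each of these two terms to the integral in \eqref{eqn1.1} with the same
limits. Both integrands become the integrand of \eqref{eqn1.4}, which is
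holomorphic in the upper half plane. Hence \eqref{eqn1.4} converges
absolutely and equals $E_f(h,k)$, whatever $z_0$ is.

No other $c$ gives convergence, since $(hz-k)^{-2}$ is not integrable
at $k/h$.
\end{proof}

\section{Compatibility of the Hecke operators}
\label{sect3}

We can now treat all modular forms in the same way as cusp forms.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
By Lemma \ref{lem2.1}, replacing $(h,k)$ by $(rh,rk)$ multiplies the
integrand of \eqref{eqn1.4} by $r^w$, and replacing $k$ by $k+h$ is undone by
$z\mapsto z+1$. Hence $E_f\in\mathcal W_w$.

Write $E_f(dh,ak+bh)$ in the form \eqref{eqn1.4}, with constant $c_{a,b}$,
and substitute $(az+b)/d$ for $z$. The linear form $dhz-(ak+bh)$ becomes
$a(hz-k)$, so for $ad=n$ we obtain
\begin{equation*}
  E_f(dh,ak+bh)=\int_{k/h}^{i\infty}\left[
  \frac{a^{w+1}}{d}\Bigl\{f\Bigl(\frac{az+b}{d}\Bigr)-a_f(0)\Bigr\}(hz-k)^w
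  -\frac{c_{a,b}/n}{(hz-k)^2}\right]dz.
\end{equation*}
Sum over $a,b,d$. Letting $z\to i\infty$ in \eqref{eqn1.2} shows that the
terms $a^{w+1}a_f(0)/d$ add up to $a_{T_nf}(0)$. Therefore
\begin{equation}\label{eqn3.1}
  (T_nE_f)(h,k)=\int_{k/h}^{i\infty}\left[
  \{(T_nf)(z)-a_{T_nf}(0)\}(hz-k)^w-\frac{C}{(hz-k)^2}\right]dz
\end{equation}
with some constant $C$. This integral converges absolutely, being a finite
sum of absolutely convergent integrals. By Lemma \ref{lem2.1} applied to
$T_nf$, it equals $E_{T_nf}(h,k)$.

Finally let $E\in\mathcal W_w$ be arbitrary. The summand in \eqref{eqn1.3}
is homogeneous of degree $w$ in $(h,k)$ and depends only on $b$ modulo $d$.
As $k\mapsto k+h$ merely shifts $b$ by $a$, we have $T_nE\in\mathcal W_w$.
Replacing $b$ by $-b$ shows that $T_n$ commutes with $k\mapsto-k$, so
$(T_nE)^\pm=T_n(E^\pm)$. This gives the assertions on even and odd parts.
\end{proof}

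\begin{rem}\label{rem3.1}
The proof did not require the value of $C$. If we take $a_f(0)\neq0$ and read
off that value from Lemma \ref{lem2.1}, we get as a by-product
\begin{equation*}
  \sum_{\substack{ad=n\\ d>0}}\sum_{b=0}^{d-1}\gcd(dh,ak+bh)^{w+2}
  =n\,\sigma_{w+1}(n)\gcd(h,k)^{w+2}.
\end{equation*}
\end{rem}

\section{An application to Hecke eigenforms}
\label{sect4}

In \cite{F2} the non-vanishing of $E_f^\pm$ is deduced from the
Eichler--Shimura isomorphism. In this section we obtain it by integrating
\eqref{eqn1.4} term by term. Put $\kappa:=w!/(-2\pi i)^{w+1}$ and $x:=k/h$.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
The equation $T_nE=a_f(n)E$ follows from Theorem \ref{thm1.1}, as $E_f$ is
linear in $f$. It remains to show that $E_f^+\neq0$ and $E_f^-\neq0$.

Suppose first that $a_f(0)=0$. A non-zero cusp form has $w\geq10$ and
satisfies $a_f(m)=O(m^{w/2+1})$ \cite[Ch.~VII, \S\S3--4]{S}. Hence termwise
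integration is allowed, and gives the absolutely convergent series
\begin{equation*}
  E_f(h,k)=\kappa h^w\sum_{m\geq1}\frac{a_f(m)}{m^{w+1}}e^{2\pi imx}.
\end{equation*}
The cosine and sine parts of this series are continuous in $x$, and they are
non-zero because $a_f(1)=1$. So neither vanishes on all of $\QQ$.

Suppose next that $a_f(0)\neq0$. The constant terms in $T_nf=a_f(n)f$ give
$a_f(n)=\sigma_{w+1}(n)$. With
$\lambda(z):=\sum_{r\geq1}e^{2\pi irz}=-\frac12+\frac i2\cot\pi z$, this means
\begin{equation}\label{eqn4.1}
  f(x+u)-a_f(0)=(2\pi i)^{-w-1}\sum_{j\geq1}\lambda^{(w+1)}(jx+ju).
\end{equation}
For $y\in\QQ$ let $\lambda_y(u):=\lambda(y+u)$ if $y\notin\ZZ$, and
$\lambda_y(u):=\lambda(u)-i/(2\pi u)$ if $y\in\ZZ$. Then $\lambda_y$ is
regular at $0$, and $u^\nu\lambda_y^{(\nu)}(u)=O(1/|u|)$ as $u\to i\infty$
for each $\nu\geq0$. Integration by parts gives
\begin{equation*}
  \int_0^{i\infty}\lambda_y^{(w+1)}(ju)\,u^w\,du=-w!\,j^{-w-1}\lambda_y(0).
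\end{equation*}
Replace the $j$th summand of \eqref{eqn4.1} by $\lambda_{jx}^{(w+1)}(ju)$.
This changes the sum by a constant multiple of $u^{-w-2}$. Only finitely many
different functions $\lambda_{jx}$ occur, so the integral of the absolute value
of $\lambda_{jx}^{(w+1)}(ju)u^w$ is $O(j^{-w-1})$. Thus the new sum times
$u^w$ is absolutely integrable, and may be integrated termwise. By Lemma
\ref{lem2.1},
\begin{equation*}
  E_f(h,k)=\kappa h^w\sum_{j\geq1}\frac{\lambda_{jx}(0)}{j^{w+1}}
  =\frac{\kappa h^w}{2}\Bigl\{-\zeta(w+1)
   +i\sum_{j\geq1,\ jx\notin\ZZ}\frac{\cot\pi jx}{j^{w+1}}\Bigr\}.
\end{equation*}
The first term is the even part, and it is non-zero. The second is the odd
part. At $(h,k)=(4,1)$ it is a non-zero multiple of
$1-3^{-w-1}+5^{-w-1}-\cdots>0$.
\end{proof}

\section{Tau functions and products of Eisenstein series}
\label{sect5}

In this last section we prove Theorem \ref{thm1.3}, independently of the
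preceding sections. We first evaluate the sum which appears in it.

\begin{lem}\label{lem5.1}
For odd $n$ with $0<n<w$, and for $m\geq1$,
\begin{equation*}
  \sum_{h\mid m}\sum_{k=0}^{h-1}I_{w,n}(h,k)
  =2\sum_{j=1}^{m-1}\sigma_n(j)\sigma_\tn(m-j).
\end{equation*}
\end{lem}

\begin{proof}
Fix $h$. Given $0\leq k<h$ and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$,
put
\begin{equation}\label{eqn5.1}
  u:=-(ak+bh),\qquad v:=ck+dh.
\end{equation}
Then $(k,\gamma)\mapsto(a,c,u,v)$ is a bijection onto the set of integer
solutions of
\begin{equation}\label{eqn5.2}
  av+cu=h,\qquad\gcd(a,c)=1.
\end{equation}
To see this, take a solution and any $(b,d)$ with $ad-bc=1$. Then
\eqref{eqn5.1} holds exactly for $k=-du-bv$. The other choices
$(b+ja,d+jc)$ give $k-jh$, so just one choice has $0\leq k<h$.

We have $k/h+b/a=-u/(ah)$ and $k/h+d/c=v/(ch)$. Hence the summation
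conditions in $I_{w,n}$ say that $(av)(cu)>0$. By \eqref{eqn5.2} this means
$av>0$ and $cu>0$. Since $n$ and $\tn$ are odd, the summand is then
$\sgn(uv)u^\tn v^n=|u|^\tn|v|^n$. There are four possible patterns of signs
for $(a,c,u,v)$, and two modulo $\pm1$. Consequently
$\sum_{k=0}^{h-1}I_{w,n}(h,k)$ is twice the sum of $u^\tn v^n$ over the
finitely many positive solutions of \eqref{eqn5.2}.

Now multiply $a$ and $c$ by $m/h$ and sum over $h\mid m$. Each positive
solution of $av+cu=m$ is obtained once. Grouping the solutions by $j=av$
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
For odd $j\geq3$ the Eisenstein series
\begin{equation*}
  G_{j+1}(z):=-\frac{\rho_j}{2}+\sum_{m\geq1}\sigma_j(m)e^{2\pi imz}
\end{equation*}
lies in $M_{j+1}$ \cite[Ch.~VII, \S4]{S}. The form
\begin{equation*}
  2G_{n+1}G_{\tn+1}+\frac{\rho_n\rho_\tn}{\rho_{w+1}}G_{w+2}\in M_{w+2}
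\end{equation*}
has constant term $0$ and first coefficient $e_{w,n}$. As $\dim S_{w+2}=1$,
its $m$th coefficient is $e_{w,n}\tau_{w+2}(m)$. That is,
\begin{multline*}
  e_{w,n}\tau_{w+2}(m)=2\sum_{j=1}^{m-1}\sigma_n(j)\sigma_\tn(m-j)
  -\rho_n\sigma_\tn(m)-\rho_\tn\sigma_n(m)\\
  +(e_{w,n}+\rho_n+\rho_\tn)\sigma_{w+1}(m).
\end{multline*}
Apply Lemma \ref{lem5.1} and divide by $e_{w,n}$.
\end{proof}

\begin{rem}\label{rem5.1}
The last displayed identity is Ramanujan's \cite{R}. Sums over solutions of
$av+cu=m$ occur in Manin's coefficient formulae \cite{Ma}. The convolution in
Lemma \ref{lem5.1} also occurs in Fukuhara's later formula for Hecke operators
on period polynomials \cite[\S2]{F4}. Our point is that these elementary
ingredients suffice for the tau formulae of \cite{F2}.

The statement of \cite[Theorem 1.5]{F2} also requires the matrix entries to
be at most $2h$ in absolute value. This excludes no term: the proof of Lemma
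\ref{lem5.1} gives $|a|,|c|,|u|,|v|\leq h$, and then \eqref{eqn5.1} gives
$|b|,|d|\leq h$.
\end{rem}

\end{document}
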